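\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\wild}{\mathrm{wild}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\clog}{\omega^{\mathrm{log}}}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

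\begin{document}
\title{A formula for the wild elementary divisors of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a complete discretely valued field of residue characteristic $p>0$. Eriksson, Halle and Nicaise expressed Edixhoven's jumps of the Jacobian of $C$ in terms of a normal crossings model, and they introduced wild elementary divisors to measure the effect of the remaining, wild, base change on the N\'eron model. We study these invariants for models in which the components of multiplicity divisible by $p$ are disjoint. We show that they are concentrated at the zeros of certain logarithmic forms on these components. When the zeros are simple, or more generally cyclic, we express each wild elementary divisor through jumping numbers of multiplier ideals, integrated along a ramification filtration.
\end{abstract}

\maketitle

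\section{Introduction}
Let $R$ be a complete discrete valuation ring with quotient field $K$, whose residue field $k$ is algebraically closed of characteristic $p>0$. The N\'eron model of an abelian $K$-variety $A$ changes under ramified extensions of $K$ until $A$ has acquired semi-stable reduction. Chai's elementary divisors record the total effect on its Lie algebra, and their sum is the base change conductor $c(A)$ \cite{chai}. Edixhoven's jumps record the part of this effect that can be produced by tame extensions \cite{edix}. Their sum is denoted by $c_{\tame}(A)$.

When $A$ is the Jacobian of a curve $C$, the tame part is completely understood. Eriksson, Halle and Nicaise \cite{EHN} described it by means of the saturation of a log regular model, and they derived a closed formula for the jumps from the weighted dual graph of an $sncd$-model. Another approach was later given in \cite{KMW}. In \cite[4.4.2]{EHN} they defined the \emph{wild elementary divisors}, which compare the saturation with a semi-stable model. The sum of these numbers is $c_{\wild}(A)=c(A)-c_{\tame}(A)$.

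Much less is known about the wild part. The same authors proved that $c_{\wild}(A)$ is a quarter of the Swan conductor if $C$ acquires good reduction over a purely wild extension and the Galois quotient of its smooth model has only weak wild quotient singularities \cite{EHN2}. That result concerns the sum of the wild elementary divisors, and it starts from the smooth model. For hyperelliptic and superelliptic curves one can also compute lattices of differential forms from an equation \cite{kunz,KW}.

In this paper we compute the individual wild elementary divisors, starting from an $sncd$-model $\cC$ over $R$ itself. We call a component of $\cC_k$ \emph{wild} if its multiplicity is divisible by $p$, and we assume that no two wild components meet. Every wild component carries a canonical logarithmic $1$-form, whose zeros we call the \emph{critical points} of $\cC$. We first show that the wild elementary divisors are made up of local contributions from the critical points (Theorem \ref{thm-local}). It follows that the number of non-zero ones can be read off from the weighted dual graph (Theorem \ref{thm-number}).

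We then compute the contribution of a \emph{cyclic} critical point. Every simple zero is cyclic, and so is every zero of order at most $p-2$ that satisfies a transversality condition (Proposition \ref{prop-cyclic}). Consider a cyclic zero of order $d-1$ on a component of multiplicity $N=qN'$, where $q$ is the $p$-part of $N$. We attach to it a separable extension of $K$ of degree $N$. Let $\nu(s)$ be the size of the orbits of the $s$-th upper ramification group on the embeddings of this extension. Our main result (Theorem \ref{thm-formula}) says that the critical point contributes $N'$ copies of each of the numbers
$$\int_0^{\infty}\max\left\{0,\ \frac{a}{d}-\frac{\lceil i\nu(s)/q\rceil}{\nu(s)}\right\}ds\qquad (1\leq a<d,\ \ 1\leq i<aq/d).$$
No restriction is placed on the genus of $C$, on $q$, or on the number of ramification breaks, and $K$ may have equal or mixed characteristic. Together with the formula for the jumps, this determines the base change conductor (Corollary \ref{cor-conductor}). If all the zeros are simple and transversal, then the wild elementary divisors depend only on the weighted dual graph and on $p$ (Corollary \ref{cor-transversal}).

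The introduction of \cite{EHN} asks whether there is a link between the jumps and multiplier ideals on surfaces. We find such a link for the wild elementary divisors: where the integrand above is positive, it equals $1-\xi$ for a jumping number $\xi$ of the plane curve $y^d=z^{\nu(s)}$.

Our results do not settle the general case. We say nothing about models in which wild components meet, unless a tame base change separates them, and at a non-cyclic critical point we only obtain the number of wild elementary divisors. Moreover, we determine the sum of Chai's elementary divisors, but not the individual ones.

\subsection*{Notation}
We fix a uniformizer $\pi$ of $R$ and a separable closure $K^s$ of $K$, with valuation ring $R^s$. The valuation $v$ on $K^s$ is normalized by $v(\pi)=1$. If $K'$ is a finite extension of $K$ in $K^s$, we write $R'$ for its valuation ring. A statement holds for \emph{sufficiently large} $K'$ if it holds for all $K'$ containing some fixed finite extension. We set $S=\Spec R$ and $S'=\Spec R'$. A superscript $+$ indicates the log structure defined by the special fiber.

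The curve $C$ is smooth, proper and geometrically connected over $K$, of genus $g>0$, and it carries a zero-cycle of degree one. An $sncd$-model is a regular proper flat model whose special fiber has strict normal crossings. For a real number $t$ we put $(t)_+=\max\{0,t\}$. References to \cite{EHN} follow the numbering of the arXiv version.

\section{A few reminders on lattices of differential forms}
\subsection{The wild elementary divisors}
\sss The canonical lattice of $C$ is $\Omega_{\can}(C)=H^0(\cC,\omega_{\cC/R})$, where $\cC$ is any regular model. The lattices
$$\Omega_{\can}(C\times_KK')\otimes_{R'}R^s\subset H^0(C,\omega_{C/K})\otimes_KK^s$$
decrease as $K'$ grows. They become constant once $C\times_KK'$ has semi-stable reduction, and this final value is the semi-stable lattice $\Omega_{\sst}(C)$. Their intersection over the tame extensions $K'$ is the saturated lattice $\Omega_{\sat}(C)$. Thus
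$$\Omega_{\sst}(C)\subset\Omega_{\sat}(C)\subset\Omega_{\can}(C)\otimes_RR^s.$$

\sss If $L_0\subset L_1$ are $R^s$-lattices of rank $g$ and $L_1/L_0\cong\bigoplus_{i=1}^gR^s/(\lambda_i)$, then the elementary divisors of the pair are the numbers $v(\lambda_i)$. By \cite[4.4.1]{EHN}, the second inclusion above yields the jumps of $\Jac(C)$, and the composite inclusion yields Chai's elementary divisors. The \emph{wild elementary divisors} are those of the first inclusion. Their sum $c_{\wild}(\Jac(C))$ satisfies
$$c(\Jac(C))=c_{\tame}(\Jac(C))+c_{\wild}(\Jac(C)).$$

\sss\label{sss-tame} A tame base change affects neither $\Omega_{\sat}$ nor $\Omega_{\sst}$. Because the valuation is renormalized, it multiplies each wild elementary divisor by its degree. It is therefore enough to check the hypotheses of our theorems after a tame base change.

\subsection{Saturated models}
\sss\label{sss-sat} Let $\cC$ be an $sncd$-model of $C$. Set
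$$\cD^+=\cC^+\times^{fs}_{S^+}(S')^+,$$
where the fiber product is taken in the category of fine and saturated log schemes, and let $h:\cD\to\cC$ be the projection. For sufficiently large $K'$, the morphism $\cD^+\to(S')^+$ is saturated, and the formation of $\cD$ commutes with further extensions of $K'$ \cite[4.3.1, 4.3.2]{EHN}. In that case \cite[4.3.5]{EHN} states that
$$\Omega_{\sat}(C)=H^0(\cD,h^*\clog_{\cC/R})\otimes_{R'}R^s,$$
where $\clog_{\cC/R}=\omega_{\cC/R}(\cC_{k,\mathrm{red}}-\cC_k)$ is the logarithmic canonical bundle.

\section{Critical points of $sncd$-models}
\subsection{Wild components}
\sss From now on we fix an $sncd$-model $\cC$ of $C$ and \emph{we assume that its wild components are pairwise disjoint}. Let $E$ be a wild component. We write its multiplicity as $N_E=q_EN'_E$, with $q_E$ a power of $p$ and $N'_E$ prime to $p$. We drop the index when no confusion can arise.

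Let $E^o$ be the set of points of $E$ that lie on no other component of $\cC_k$, and put $\chi(E^o)=2-2g(E)-|E\setminus E^o|$. Since $C$ has a zero-cycle of degree one, not all components are wild. As $\cC_k$ is connected, it follows that $E^o\neq E$.

\sss If $x$ is a local equation of $E$, we can write $\pi=x^Nu$. The restriction $\overline{u}$ of $u$ to $E$ is a non-zero rational function. It is independent of $x$ and $\pi$ up to $N$-th powers and constants, so that
$$\eta_E=d\overline{u}/\overline{u}$$
is a canonical rational $1$-form on $E$. This form is a familiar tool in the study of log smooth reduction; see for instance \cite[\S3.4]{nagamachi}.

The form $\eta_E$ is regular on $E^o$. At a point where $E$ meets another component, the order of $\overline{u}$ is the multiplicity of that component, which is prime to $p$. Hence $\eta_E$ has a simple pole there. In particular $\eta_E\neq0$.

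\begin{definition}
A critical point of $\cC$ is a zero $c$ of $\eta_E$ on a wild component $E$. We denote the order of this zero by $d_c-1$, and we call $c$ simple if $d_c=2$.
\end{definition}

\sss The derivative of a power series over $k$ never has order congruent to $-1$ modulo $p$. Thus $d_c$ is prime to $p$. Comparing the zeros and poles of $\eta_E$, we find
\begin{equation}\label{eq-count}
\sum_{c\in E}(d_c-1)=-\chi(E^o).
\end{equation}

\sss\label{sss-logsmooth} The morphism $\cC^+\to S^+$ is log smooth away from the critical points. At a point on a component of multiplicity prime to $p$, this follows at once from Kato's criterion \cite[3.5]{kato}. At a non-critical point of $E^o$, the functions $x$ and $u$ define an \'etale map to $\Spec R[X,U^{\pm1}]/(\pi-X^NU)$, and the same criterion applies.

\subsection{Cyclic critical points}
\sss\label{sss-local} Let $c$ be a critical point on a component of multiplicity $N=qN'$, and set $d=d_c$. We denote by $A$ the completed local ring of $\cC$ at $c$ and by $\mathfrak{n}$ its maximal ideal. We choose a regular system of parameters $x,y$ such that $\pi=x^Nu$ with $u$ a unit. Multiplying $x$ by a unit of $R$, we arrange that $u\in1+\mathfrak{n}$. If $U\in R[[x,y]]$ lifts $u$, then
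$$A\cong R[[x,y]]/(\pi-x^NU).$$

\begin{definition}\label{def-cyclic}
We say that $c$ is cyclic if $x$ and $y$ can be chosen in such a way that
$$\pi=x^N(u_0(x)+y^d)$$
for a power series $u_0$ with coefficients in $R$. We say that $c$ is transversal if $u-1\notin\mathfrak{n}^2$.
\end{definition}

Transversality does not depend on the choices, because both $\pi$ and $w^N-1$ belong to $\mathfrak{n}^2$ for every $w$ in $1+\mathfrak{n}$.

\begin{prop}\label{prop-cyclic}
The critical point $c$ is cyclic in each of the following cases:
\begin{enumerate}
\item $c$ is simple;
\item $c$ is transversal and $d<p$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $p\neq2$ because $d=2$. The series $\partial U/\partial y$ has Weierstrass degree one in $y$, so that it has a root $y_0$ in the maximal ideal of $R[[x]]$. Then $U=U(x,y_0)+(y-y_0)^2V$ for a unit $V$. It suffices to replace $y$ by $(y-y_0)\sqrt{V}$.

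(2) Note that $p\geq3$. Since $d<p$, the series $\overline{u}-1\in k[[y]]$ has order exactly $d$. We work in $B=A/(y^d)$, whose maximal ideal we still denote by $\mathfrak{n}$. In this ring $x$ is not a zero divisor, $y^p=0$ and $p\in x^pB$. By transversality, $u=1+x\beta$ for a unit $\beta$ of $B$. Choose $\lambda\in R^{\times}$ congruent to $\beta$ modulo $\mathfrak{n}$.

Let $j\geq1$ and $f\in\mathfrak{n}^j$. Writing $f=xf_1+yf_2$ with $f_1,f_2\in\mathfrak{n}^{j-1}$, we see that $(1+f)^p$ lies in $1+x^p\mathfrak{n}^{j-1}$. The same then holds for $(1+f)^{-N}$. It follows that
$$\Phi(w)=\frac{uw^{-N}-1}{\lambda x}$$
defines a map from $1+\mathfrak{n}$ to itself. It also follows that $w\equiv w'$ modulo $\mathfrak{n}^j$ implies
$$\Phi(w)-\Phi(w')\in x^{p-1}\mathfrak{n}^{j-1}\subset\mathfrak{n}^{j+1}.$$
Since $B$ is complete, $\Phi$ has a fixed point.

Lift this fixed point to $w\in A$ and put $x'=xw$. Then
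$$\pi=(x')^Nuw^{-N}=(x')^N(1+\lambda x'+\gamma y^d)$$
for some $\gamma$ in $A$. We have $w^N\equiv1$ modulo $(x,y^p)$. Reducing modulo $x$, we therefore find that $\gamma$ is a unit. The parameters $x'$ and $\gamma^{1/d}y$ have the required property.
\end{proof}

\subsection{The polar extension}
\sss Suppose that $c$ is cyclic, and fix parameters as in Definition \ref{def-cyclic}. The quotient
$$R_c=A/(y)=R[[x]]/(\pi-x^Nu_0(x))$$
is a discrete valuation ring with uniformizer $x$, finite of degree $N$ over $R$. We call its quotient field $K_c$ a \emph{polar extension} at $c$. It may depend on the parameters; our results hold for every choice.

The extension $K_c/K$ is separable. Indeed, since $C$ is smooth, the partial derivatives of $x^N(u_0(x)+y^d)$ generate an ideal of $A$ that contains a power of $\pi$. The derivative with respect to $y$ vanishes in $R_c$, so that the derivative of $x^Nu_0(x)$ does not.

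\sss\label{sss-n} Let $\alpha_1,\ldots,\alpha_N$ be the conjugates of $x\in K_c$ in $K^s$. For every real $r>0$, the condition $v(\alpha_i/\alpha_j-1)\geq r$ defines an equivalence relation on the conjugates. The Galois group permutes the classes transitively. They thus have a common cardinality, which we denote by $n_c(r)$.

If $r\leq r'$, then $n_c(r')$ divides $n_c(r)$. For large $r$ we have $n_c(r)=1$. For small $r$ we have $n_c(r)=q$, because the monic polynomial with roots $\alpha_j/\alpha_1$ reduces to $T^N-1$. Hence all the values of $n_c$ are powers of $p$.

\sss We define a step function $\nu_c$ on the positive real axis by
\begin{equation}\label{eq-herbrand}
\nu_c(s)=n_c(r),\qquad s=\int_0^rn_c(t)\,dt.
\end{equation}
This change of variables is Herbrand's passage to the upper numbering: $\nu_c(s)$ is the size of the orbits of $\mathrm{Gal}(K^s/K)^s$ on the $K$-embeddings of $K_c$ in $K^s$ (see the appendix of \cite{deligne}). Our proofs only use the definition \eqref{eq-herbrand}.

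\begin{lemma}\label{lemm-break}
If $c$ is cyclic and transversal, then $\nu_c(s)=q$ for $s\leq1/(N-N')$ and $\nu_c(s)=1$ for larger $s$.
\end{lemma}
\begin{proof}
Transversality means that $u_0'(0)$ is a unit. The elements $\alpha_j/\alpha_1-1$ of positive valuation are the zeros in the open unit disc of
$$(1+z)^Nu_0(\alpha_1(1+z))-u_0(\alpha_1).$$
We have $v(\alpha_1)=1/N<v(N)$. Thus the coefficient of $z$ has valuation $1/N$, the coefficients of $z^2,\ldots,z^{q-1}$ have valuation at least $1/N$, and the coefficient of $z^q$ is a unit. By the theory of Newton polygons, the $q-1$ non-zero roots all have valuation $r=1/(N(q-1))$. The corresponding value of $s$ is $qr=1/(N-N')$.
\end{proof}

\subsection{The singularities of the saturation}
\begin{prop}\label{prop-sat}
Let $K'$ be sufficiently large and let $\cD$ be as in \eqref{sss-sat}.
\begin{enumerate}
\item The scheme $\cD$ is normal and is a local complete intersection over $R'$. Its special fiber is reduced, and $h^*\clog_{\cC/R}=\omega_{\cD/R'}$. Away from the points above the critical points, $\cD_k$ is nodal.
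\item There are exactly $N'$ points $P$ above a critical point $c$. The curve $\cD_k$ is unibranch at $P$, with $\delta$-invariant $(q-1)(d-1)/2$.
\item If $c$ is cyclic, then for each such $P$ we have
$$\widehat{\cO}_{\cD,P}\cong R'[[z,y]]/(y^d-F(z)),\qquad F(z)=\prod_{j=0}^{q-1}(z-z_j),$$
where the $z_j$ are distinct elements of the maximal ideal of $R'$. They can be numbered in such a way that, for all $r>0$,
\begin{equation}\label{eq-numbering}
v(z_i-z_j)\geq r\quad\Longleftrightarrow\quad i\equiv j \bmod q/n_c(r).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
We first describe $\cD$ above $c$. Choose $\tau\in R'$ of valuation $1/N$ and set $\varepsilon=\pi/\tau^N$. On an $fs$ log scheme with compatible maps to $\cC^+$ and $(S')^+$, we have $x^Nu=\tau^N\varepsilon$ in the sheaf of monoids near the fiber over $c$. Since this sheaf is saturated, $\zeta=x/\tau$ is a unit, and $\zeta^Nu=\varepsilon$. Conversely, giving such a unit $\zeta$ amounts to giving the map of log structures from $\cC^+$. Hence, over a neighbourhood of $c$, the scheme $\cD$ is the spectrum of
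$$(\cO_{\cC}\otimes_RR')[\zeta]/(x-\tau\zeta,\ \zeta^Nu-\varepsilon).$$

The points $P$ above $c$ correspond to the $N'$ distinct $N$-th roots of $\varepsilon$ in $k$. Lift such a root to $\zeta_P\in R'$ and write $\zeta=\zeta_P(1+z)$. Then
$$\widehat{\cO}_{\cD,P}\cong R'[[z,y]]/(\zeta^NU(\tau\zeta,y)-\varepsilon).$$
The special fiber is given by $(1+z)^N\overline{u}(y)=1$, and it has degree $q$ over $k[[y]]$. Since $\overline{u}$ is not a $p$-th power, this special fiber is integral, with normalization $k[[\sigma]]$ where $\sigma^q=y$.

Its dualizing module is generated by $dz/\overline{u}'(y)$. From $(1+z)^{-N'}=\overline{u}^{1/q}$ we see that $dz$ has order $d-1$ in $\sigma$, whereas $\overline{u}'(y)$ has order $q(d-1)$. The generator thus has a pole of order $(q-1)(d-1)$. This order is twice the $\delta$-invariant, which proves (2).

Away from these finitely many points, $\cD^+$ is log smooth and saturated over $(S')^+$ by \eqref{sss-logsmooth}. There $\cD$ is a family of nodal curves \cite{fkato}, and $h^*\clog_{\cC/R}=\omega_{\cD/R'}$ by \cite[3.3.4, 3.3.5]{EHN}. Thus $\cD$ is everywhere a local complete intersection with reduced special fiber. Its generic fiber is smooth, so that it is normal. The two line bundles agree outside a finite set, and hence everywhere. This proves (1).

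If $c$ is cyclic, then the equation at $P$ reads
$$y^d=\varepsilon\zeta^{-N}-u_0(\tau\zeta).$$
The right hand side reduces to $(1+z)^{-N}-1$, so that it is the product of a unit and a distinguished polynomial $F$ of degree $q$. We absorb a $d$-th root of the unit into $y$. Under $z\mapsto\tau\zeta_P(1+z)$, the roots of $F$ correspond to the conjugates $\alpha_j$ such that $\alpha_j/\tau$ is congruent to $\zeta_P$. The valuation of the difference of two roots is the corresponding number $v(\alpha_i/\alpha_j-1)$.

For each $r>0$, the roots are therefore partitioned into $q/n_c(r)$ classes of equal size, and these partitions become finer as $r$ grows. Starting from the coarsest one, we label the classes of each partition by $\Z/(q/n_c(r))\Z$, compatibly with the labels of the previous partition. The labels of the finest partition satisfy \eqref{eq-numbering}.
\end{proof}

\section{A local interpretation of the wild elementary divisors}
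\subsection{Localization at the critical points}
\sss For sufficiently large $K'$ there is a morphism of models $\mu:\cY\to\cD$ such that $\cY$ is regular and $\cY_k$ is reduced and nodal. One can take the minimal resolution of the stable hull of $\cD$ \cite[\S2]{liu}. Since $\cD$ is normal, we have an exact sequence
\begin{equation}\label{eq-Q}
0\to\mu_*\omega_{\cY/R'}\to\omega_{\cD/R'}\to Q\to0
\end{equation}
in which $Q$ is supported on finitely many closed points.

The stalk $Q_P$ is an $R'$-module of finite length. It does not depend on the resolution, and it only depends on $\widehat{\cO}_{\cD,P}$ because resolutions commute with completion. It vanishes where $\cD_k$ is nodal, since $\cD$ has canonical singularities at such points. For the same reason, it can be computed on any modification of $\cD$ with reduced nodal special fiber.

\begin{theorem}\label{thm-local}
There is an isomorphism of $R^s$-modules
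$$\Omega_{\sat}(C)/\Omega_{\sst}(C)\cong\bigoplus_PQ_P\otimes_{R'}R^s,$$
where $P$ runs through the points of $\cD$ above the critical points of $\cC$.
\end{theorem}
\begin{proof}
The modules of global sections of the first two terms in \eqref{eq-Q} become $\Omega_{\sst}(C)$ and $\Omega_{\sat}(C)$ after tensoring with $R^s$. For the first term this is the definition. For the second it follows from \eqref{sss-sat} and Proposition \ref{prop-sat}(1).

It remains to show that the connecting map
$$H^0(\cD,Q)\to H^1(\cD,\mu_*\omega_{\cY/R'})$$
is zero. By the Leray spectral sequence, its target embeds in $H^1(\cY,\omega_{\cY/R'})\cong R'$. Its source is a torsion module, so that the map vanishes.
\end{proof}

\subsection{The number of wild elementary divisors}
\begin{theorem}\label{thm-number}
The number of non-zero wild elementary divisors of $\Jac(C)$, counted with multiplicities, is
$$-\frac12\sum_{E}(N_E-N'_E)\chi(E^o),$$
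where $E$ runs through the wild components of $\cC_k$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm-local}, this number is the sum of the dimensions of the vector spaces $Q_P\otimes_{R'}k$. We claim that the image of $(\mu_*\omega_{\cY/R'})_P$ in $\omega_{\cD_k/k,P}$ consists of the forms that are regular on the normalization of $\cD_k$.

Since $\cD_k$ is unibranch at $P$, its strict transform in $\cY$ has a single point $\widetilde{P}$ above $P$, and it is smooth there. A section of $\omega_{\cY/R'}$ restricts to a form with at most a simple pole at $\widetilde{P}$. This form belongs to $\omega_{\cD_k/k,P}$, so that its residue is zero. It is therefore regular.

Conversely, a form that is regular at $\widetilde{P}$ can be extended by zero on the exceptional curves. This gives a section of $\omega_{\cY_k/k}$ near $\mu^{-1}(P)$. It lifts to $\omega_{\cY/R'}$ because $R^1\mu_*\omega_{\cY/R'}=0$ \cite[2.3]{lipman}. Our claim follows.

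Thus $\dim_kQ_P\otimes_{R'}k$ is the $\delta$-invariant of $\cD_k$ at $P$. By Proposition \ref{prop-sat}(2), a critical point $c$ on $E$ contributes $(N_E-N'_E)(d_c-1)/2$ in total. We conclude by \eqref{eq-count}.
\end{proof}

\section{A formula for the wild elementary divisors}
\subsection{An orthogonal basis}
\sss\label{sss-setup} Let $c$ be a cyclic critical point and let $P$ be a point of $\cD$ above $c$. We keep the notation of Proposition \ref{prop-sat}(3), and we abbreviate $n=n_c$, $\nu=\nu_c$ and $b=q/n$. For $r\geq0$ and $0\leq l<q$, we denote by $v_{l,r}$ the Gauss valuation on $K'[z]$ of the disc $v(z-z_l)\geq r$:
$$v_{l,r}\Big(\sum_j\lambda_j(z-z_l)^j\Big)=\min_j\{v(\lambda_j)+jr\}.$$
We set $v_r=\min_lv_{l,r}$ and
$$\varphi_i=\prod_{j<i}(z-z_j)\qquad(0\leq i\leq q),$$
so that $\varphi_q=F$. Since $v_{l,r}(z-z_j)=\min\{r,v(z_l-z_j)\}$, it follows from \eqref{eq-numbering} that
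\begin{equation}\label{eq-gauss}
v_{l,r}(\varphi_i)=\int_0^r\big|\{j:\ 0\leq j<i,\ j\equiv l\bmod b(t)\}\big|\,dt.
\end{equation}

The next lemma is a variant of Amice's theorem on very well distributed sequences \cite{amice}; see also \cite{bhargava}. Similar products of linear factors are used for hyperelliptic curves in \cite{kunz}. What matters for us is that one basis is orthogonal for all values of $r$ at the same time.

\begin{lemma}\label{lemm-orth}
For all $r\geq0$ and all $\lambda_0,\ldots,\lambda_{q-1}$ in $K'$, we have
$$v_r\Big(\sum_{i=0}^{q-1}\lambda_i\varphi_i\Big)=\min_i\Big\{v(\lambda_i)+\int_0^r\lfloor i/b(t)\rfloor\,dt\Big\}.$$
\end{lemma}
\begin{proof}
Denote the right hand side by $\gamma$; we may assume that it is finite. The integrand in \eqref{eq-gauss} is at least $\lfloor i/b(t)\rfloor$, with equality if $l=i$. Hence the left hand side is at least $\gamma$.

Let $i$ be the smallest index at which the minimum is attained. Then $v_{i,r}(\lambda_i\varphi_i)=\gamma$, and $v_{i,r}(\lambda_j\varphi_j)>\gamma$ for $j<i$. The sum of the terms with $j\geq i$ has the form $\lambda_i\varphi_i\psi$, where $\psi$ is a polynomial with $\psi(z_i)=1$. In particular $v_{i,r}(\psi)\leq0$. It follows that $v_{i,r}(\sum_j\lambda_j\varphi_j)\leq\gamma$.
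\end{proof}

\subsection{Computation of $Q_P$}
\sss For integers $a$ and $i$ with $1\leq a<d$ and $1\leq i\leq q$, we define
\begin{equation}\label{eq-w}
w_c(a,i)=\int_0^{\infty}\left(\frac ad-\frac{\lceil i\nu(s)/q\rceil}{\nu(s)}\right)_{\!+}ds.
\end{equation}
The fraction $\lceil i\nu/q\rceil/\nu$ is the smallest multiple of $1/\nu$ that is at least $i/q$. By \eqref{sss-n} it is a non-decreasing function of $s$, equal to $i/q$ for small $s$ and to $1$ for large $s$. Thus $w_c(a,i)$ is finite, and it is positive if and only if $i<aq/d$.

\begin{prop}\label{prop-Q}
For sufficiently large $K'$ we have
$$Q_P\cong\bigoplus_{a=1}^{d-1}\ \bigoplus_{i=1}^{q}\ R'/\{\lambda\in R':v(\lambda)\geq w_c(a,i)\}.$$
\end{prop}
\begin{proof}
Set $\cX=\Spec R'[z,y]/(y^d-F(z))$. This scheme is smooth over $R'$ except at the origin of its special fiber, where it has the same completed local ring as $\cD$ at $P$. We can thus compute $Q_P$ on $\cX$. The canonical bundle of $\cX$ is generated by $dz/y^{d-1}$, so that
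$$H^0(\cX,\omega_{\cX/R'})=\bigoplus_{a=0}^{d-1}R'[z]\,\frac{dz}{y^a}.$$

Let $\Sigma$ be the finite set consisting of $0$ and the numbers $v(z_i-z_j)$ with $i\neq j$. Its positive elements are the points where $n$ jumps. We take $K'$ so large that $\Sigma\subset d\cdot v((K')^{\times})$. Let $\cT$ be the modification of $\Spec R'[z]$ with reduced nodal special fiber whose components correspond to the discs $v(z-z_l)\geq r$, for $0\leq l<q$ and $r\in\Sigma$. The roots of $F$ specialize to distinct smooth points of $\cT_k$.

Let $\widetilde{\cX}$ be the normalization of $\cT$ in the function field of $\cX$. Since $d$ is prime to $p$, and by our choice of $K'$, the morphism $\widetilde{\cX}\to\cT$ is \'etale above the generic points of $\cT_k$, and $\widetilde{\cX}_k$ is reduced and nodal. This is the standard construction of a semi-stable model for a cover of degree prime to $p$; see \cite[\S2]{LL} and \cite[\S3]{BW}. Consequently
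$$Q_P\cong H^0(\cX,\omega_{\cX/R'})/H^0(\widetilde{\cX},\omega_{\widetilde{\cX}/R'}).$$

The submodule is stable under the action of the $d$-th roots of unity on $y$. It is therefore of the form $\bigoplus_aI_a\,dz/y^a$ for ideals $I_a$ of $R'[z]$. Since $\widetilde{\cX}$ is normal, membership in $I_a$ can be tested at the generic points of $\widetilde{\cX}_k$.

Consider such a point above the disc $v(z-z_l)\geq r$. The canonical bundle is generated there by $dz/\rho$, where $\rho\in R'$ has valuation $r$. The valuation of $y$ is $v_{l,r}(F)/d$, and $v_{l,r}(F)=\int_0^rn(t)\,dt$ by \eqref{eq-gauss}. Hence
$$I_a=\Big\{\varphi\in R'[z]:\ v_r(\varphi)\geq\int_0^r\Big(\frac{an(t)}{d}-1\Big)dt\ \text{ for all }r\in\Sigma\Big\}.$$
In particular $I_0=R'[z]$, and every $I_a$ contains $F$.

The polynomials $\varphi_0,\ldots,\varphi_{q-1}$ form a basis of $R'[z]/(F)$. By Lemma \ref{lemm-orth}, an element $\sum_{i=1}^q\lambda_i\varphi_{i-1}$ belongs to $I_a$ if and only if, for every $i$,
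\begin{equation}\label{eq-max}
v(\lambda_i)\geq\max_{r\in\Sigma}\int_0^r\Big(\frac{an(t)}{d}-1-\Big\lfloor\frac{i-1}{b(t)}\Big\rfloor\Big)dt.
\end{equation}
Since $b(t)$ is an integer, we have $1+\lfloor(i-1)/b(t)\rfloor=\lceil in(t)/q\rceil$. The integrand thus equals
$$n(t)\left(\frac ad-\frac{\lceil in(t)/q\rceil}{n(t)}\right).$$
The second factor is non-increasing, it is negative for large $t$, and it only jumps at points of $\Sigma$. The maximum in \eqref{eq-max} is therefore the integral of the positive part of the integrand over the whole positive axis. After the substitution $ds=n(t)\,dt$ from \eqref{eq-herbrand}, this integral is $w_c(a,i)$.
\end{proof}

\subsection{The explicit formula}
\begin{theorem}\label{thm-formula}
Let $\cC$ be an $sncd$-model of $C$ whose wild components are pairwise disjoint. Assume that all its critical points are cyclic; this holds, for instance, if the forms $\eta_E$ have only simple zeros. For each critical point $c$, let $d_c-1$ be its order, let $q_cN'_c$ be the multiplicity of the component through $c$, and let $\nu_c$ be the function \eqref{eq-herbrand} attached to a polar extension at $c$.

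Then the non-zero wild elementary divisors of $\Jac(C)$ are the numbers
$$w_c(a,i)=\int_0^{\infty}\left(\frac{a}{d_c}-\frac{\lceil i\nu_c(s)/q_c\rceil}{\nu_c(s)}\right)_{\!+}ds,$$
each taken $N'_c$ times. Here $c$ runs through the critical points, and $a$ and $i$ run through the integers with $1\leq a<d_c$ and $1\leq i<aq_c/d_c$.
\end{theorem}
\begin{proof}
Simple zeros are cyclic by Proposition \ref{prop-cyclic}. By Proposition \ref{prop-sat} there are $N'_c$ points $P$ above $c$. The result now follows from Theorem \ref{thm-local} and Proposition \ref{prop-Q}.
\end{proof}

\begin{remark}
Let $d$ and $\nu$ be coprime. The jumping numbers smaller than one of the multiplier ideals of the complex plane curve $y^d=z^{\nu}$ are the numbers
$$\xi=\frac{d-a}{d}+\frac{j}{\nu}<1\qquad(1\leq a<d,\ j\geq1);$$
see \cite[\S3]{ELSV}. For fixed $s$, the positive values of the integrands in Theorem \ref{thm-formula} are precisely the numbers $1-\xi$ for $\nu=\nu_c(s)$. Counting the $N'_c$ copies, each of them occurs $q_cN'_c/\nu_c(s)$ times. This is the number of orbits of the $s$-th ramification group on the embeddings of $K_c$.
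\end{remark}

\begin{cor}\label{cor-conductor}
Under the hypotheses of Theorem \ref{thm-formula}, we have
$$c(\Jac(C))=c_{\tame}(\Jac(C))+\sum_cq_cN'_c\int_0^{\infty}\frac{(d_c-1)(\nu_c-1)(2d_c\nu_c-d_c-\nu_c-1)}{12\,d_c\,\nu_c^2}\,ds.$$
The first term on the right is the sum of the jumps, which are given by \cite[5.4.1]{EHN}.
\end{cor}
\begin{proof}
Fix $c$ and $s$. As $i$ runs from $1$ to $q$, the integer $\lceil i\nu/q\rceil$ takes each value from $1$ to $\nu$ exactly $q/\nu$ times. The sum of the integrands in \eqref{eq-w} is thus
$$\frac{q}{d\nu^2}\sum_{a=1}^{d-1}\sum_{j\geq1}(a\nu-jd)_+.$$
The positive terms of the double sum are the gaps of the numerical semigroup generated by $d$ and $\nu$. By \cite{BS}, they add up to $(d-1)(\nu-1)(2d\nu-d-\nu-1)/12$.
\end{proof}

\begin{cor}\label{cor-transversal}
Let $\cC$ be an $sncd$-model of $C$ whose wild components are pairwise disjoint. Assume that every critical point $c$ is transversal and satisfies $d_c<p$. Then Theorem \ref{thm-formula} applies, and the non-zero wild elementary divisors are
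$$w_c(a,i)=\frac{1}{N'_c(q_c-1)}\left(\frac{a}{d_c}-\frac{i}{q_c}\right).$$
If, moreover, all the critical points are simple, then the wild elementary divisors only depend on the weighted dual graph of $\cC_k$ and on $p$, and
$$c_{\wild}(\Jac(C))=-\frac18\sum_{E}\Big(1-\frac{1}{q_E}\Big)\chi(E^o),$$
where $E$ runs through the wild components.
\end{cor}
\begin{proof}
The first statement follows from Proposition \ref{prop-cyclic}(2) and Lemma \ref{lemm-break}. If the critical points are simple, then $E$ contains $-\chi(E^o)$ of them by \eqref{eq-count}. Each contributes
$$\frac{1}{q-1}\sum_{i=1}^{(q-1)/2}\Big(\frac12-\frac iq\Big)=\frac{q-1}{8q}$$
to the wild base change conductor.
\end{proof}

\subsection{Examples}
\sss Suppose that the wild components are disjoint and rational, and that each meets the rest of $\cC_k$ in at most three points. By \eqref{eq-count}, each of them carries at most one critical point, and this point is simple. Theorem \ref{thm-formula} then applies to \emph{every} curve with the given reduction data.

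For instance, let $p=3$ and let $C$ be an elliptic curve of type $IV$ or $IV^*$. There is one wild component, of multiplicity $3$, and it carries one critical point. If $s_1$ is the break of the polar extension, then the wild elementary divisor is
$$\Big(\frac12-\frac13\Big)s_1=\frac{s_1}{6}.$$
In the transversal case $s_1=1/2$. Adding the jump $1/3$ or $2/3$, we find that the base change conductor is $5/12$ or $9/12$. For an elliptic curve with potentially good reduction this conductor equals $v(\Delta_{\min})/12$. We thus recover the smallest values of $v(\Delta_{\min})$ that Ogg's formula allows for wildly ramified curves of these types. The types $II$ and $II^*$ reduce to these cases by a quadratic base change, using \eqref{sss-tame}.

\sss The rounding in Theorem \ref{thm-formula} becomes visible when there are several breaks. Let $p=3$ and let $c$ be a simple critical point on a component of multiplicity $9$. Suppose that $\nu_c$ equals $9$ up to $s_1$, that it equals $3$ between $s_1$ and $s_2$, and that it equals $1$ beyond $s_2$. Then $c$ contributes the four wild elementary divisors
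$$\frac{s_1}{18},\qquad\frac{3s_1}{18}+\frac{s_2-s_1}{6},\qquad\frac{5s_1}{18}+\frac{s_2-s_1}{6},\qquad\frac{7s_1}{18}+\frac{s_2-s_1}{6}.$$
Along the first stretch of the ramification filtration they grow at the rates $1-\xi$, where $\xi$ runs through the jumping numbers $17/18$, $15/18$, $13/18$ and $11/18$ of $y^2=z^9$. Along the second stretch this singularity has split into three ordinary cusps, with jumping number $5/6$. Three of the wild elementary divisors then continue to grow at the rate $1/6$, and the fourth stays constant.

\end{document}
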